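\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hop}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Power-Law Level Set Diameters in Heterogeneous F-KPP Equations
from Short Slow Stretches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drewitz, Hanigk and Hartung proved that, given $\alpha\in(1/4,1)$ and a small
level, there is a medium in which the corresponding level set of the F-KPP
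solution has diameter of order $t^\alpha$ along a sequence of times. We give a
short proof that uses only the heat kernel and the comparison principle. It
covers every $\alpha\in(0,1)$, treats all levels with a single medium, and
bounds the diameter by a multiple of $t^\alpha$ at all large times.

Our medium is constant except on sparse stretches, of length $x^\alpha$ at
position $x$, where it is smaller. The main step is a lower bound for the
solution along the line $x=t$ in terms of the total length of these stretches.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Discussion and previous results}

The equation $u_t=\frac12u_{xx}+u(1-u)$ goes back to Fisher \cite{Fis37} and to
Kolmogorov, Petrovskii and Piskunov \cite{KPP37}. Started from a Heaviside
function, its solution decreases in space and takes each value in $(0,1)$
exactly once. This may fail when the reaction rate depends on the position. We
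consider
\begin{equation}\label{eq:KPP}\tag{F-KPP}
\begin{split}
 u_t(t,x)&=\tfrac12u_{xx}(t,x)+\xi(x)F(u(t,x)),\qquad t>0,\ x\in\R,\\
 u(0,\cdot)&=\mathds{1}_{(-\infty,0]},
\end{split}
\end{equation}
where the medium $\xi:\R\to(0,\infty)$ is bounded and Lipschitz. For
$\varepsilon\in(0,1)$ and $t>0$, the two $\varepsilon$-fronts and the diameter
of the $\varepsilon$-level set are
\begin{gather*}
 m^{\varepsilon,+}(t):=\sup\{x:u(t,x)\ge\varepsilon\},\qquad
 m^{\varepsilon,-}(t):=\inf\{x:u(t,x)\le\varepsilon\},\\
 I^\varepsilon(t):=m^{\varepsilon,+}(t)-m^{\varepsilon,-}(t).
\end{gather*}

Whether $I^\varepsilon$ can diverge depends on the ratio $\sup\xi/\inf\xi$.
Nolen, Roquejoffre, Ryzhik and Zlato\v{s} \cite{NRRZ12} found that a strong
localized bump in the medium rules out transition fronts. Zlato\v{s}
\cite{Zla12} constructed such fronts when the ratio is below $2$, and in that
case $I^\varepsilon$ stays bounded for $F(u)=u(1-u)$, see
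\cite[Section~1]{HN22}. For ratios above $2$, \v{C}ern\'y, Drewitz and Schmitz
\cite{CDS23} obtained at least logarithmic growth along a sequence of times in
random media. Hamel and Nadin \cite{HN22} obtained linear growth along a
sequence of times in media of the type introduced in \cite{GGN12}. For slowly
decaying initial data in almost periodic media, unbounded but sublinear
transition widths were found in \cite{LXZZ26}.

Power laws are due to Drewitz, Hanigk and Hartung \cite[Theorem~1.1]{DHH26}.
For $\alpha\in(1/4,1)$ and small $\varepsilon$, they construct a medium
$\xi_{\alpha,\varepsilon}$ and times $t_n\uparrow\infty$ such that
$I^\varepsilon(t_n)$ is of order $t_n^\alpha$. The slow stretch relevant at time
$t_n$ has length of order $t_n$, and the exponent is produced by letting the
ratio of the two rates approach $2$ at a suitable speed. Their proof locates the
minimum of a near-critical branching Brownian motion up to $O(1)$, by means of
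first and second moment estimates and moderate deviation asymptotics.

The purpose of this article is a simpler proof of that theorem. We keep the two
rates fixed and far apart, and make the slow stretches \emph{short}. A slow
stretch of length $L$ opens a gap of order $L$ behind the right front. Since
such stretches are rare, both fronts stay within $O(L)$ of the position
predicted by the linearized equation in the fast medium. The exponent is then
set by the lengths of the stretches, and estimates with an error $o(L)$ are
enough.

The closest earlier argument is that of \cite{HN22}. The gap opens for the same
reason as there and in \cite{CDS23,DHH26}: the tail of the solution crosses a
slow stretch and grows on the far side before the front arrives. Our
supersolutions are adapted from \cite[Section~2]{HN22}, and the cosine
subsolutions are classical, cf.\ \cite{AW78,NRRZ12,HN22}. The subsolution in
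Proposition~\ref{prop:step}(b) comes from the linear Dirichlet problem on a
moving half-line, which Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR13} used
to recover Bramson's logarithmic delay \cite{Bra83}. What we add is the choice
of medium and the resulting estimate in Corollary~\ref{cor:diag}. None of the
results of these papers is used in the proofs.

We assume throughout that $F$ is Lipschitz on $[0,1]$ and that, for some
$K\ge1$,
\begin{equation}\label{eq:F}\tag{KPP}
 F(0)=F(1)=0,\qquad F>0\text{ on }(0,1),\qquad
 v-Kv^2\le F(v)\le v\text{ on }[0,1].
\end{equation}
This includes the nonlinearities of \cite{DHH26}, which are
$F(v)=1-v-\sum_{j\ge1}p_j(1-v)^j$ for a probability distribution $(p_j)$ with
mean $2$ and finite second moment $m_2$. Indeed, such an $F$ vanishes at $0$ and
$1$, is positive in between because $p_1<1$, and satisfies $F'(0)=1$ and
$-m_2\le F''\le0$.

\subsection{Main results}

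\emph{Notation.} We write $f=\Theta(g)$ if $f/g$ eventually lies between two
positive constants. The symbols $O$, $o$ and $\sim$ have their usual meaning.

\medskip

The first result contains \cite[Theorem~1.1]{DHH26}.

\begin{theorem}\label{thm:main}
Let $F$ satisfy \eqref{eq:F} and let $\alpha\in(0,1)$. There are a smooth
medium $\xi:\R\to[\frac1{200},\frac12]$ and an increasing sequence
$t_n\to\infty$ such that, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:main}
 I^\varepsilon(t_n)=\Theta(t_n^\alpha)\quad\text{as }n\to\infty,
 \qquad\text{and}\qquad
 I^\varepsilon(t)=O(t^\alpha)\quad\text{as }t\to\infty.
\end{equation}
\end{theorem}

The ratio $100$ between the two rates only serves to shorten the proof. Two
further lemmas replace it by any number above the threshold.

\begin{theorem}\label{thm:ratio}
Let $F$ satisfy \eqref{eq:F}, let $\alpha\in(0,1)$ and let $\rho>2$. There are a
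smooth medium with $\sup\xi=\rho\inf\xi$ and an increasing sequence
$t_n\to\infty$ such that \eqref{eq:main} holds for every $\varepsilon\in(0,1)$.
\end{theorem}

\begin{remark}
The function $u(a^2t,ax)$, $a>0$, solves \eqref{eq:KPP} in the medium
$a^2\xi(a\,\cdot)$, so one may normalize $\inf\xi=1$ as in \cite{DHH26}. That
paper also treats the ratio $\rho=2$ and proves a tightness theorem for
branching Brownian motion. These are separate results, and we do not reprove
them.
\end{remark}

\subsection{Connections to the heat equation and the comparison principle}

All media below satisfy $0<\xi\le\frac12$. The bounded solution $u$ of
\eqref{eq:KPP} takes values in $[0,1]$, is classical for $t>0$, and is
continuous on $[0,\infty)\times\R$ except at $(0,0)$. Put
\[
 \Hop:=\partial_t-\tfrac12\partial_{xx},\qquad
 G_r(x):=(2\pi r)^{-1/2}\,\e^{-x^2/(2r)}.
\]
Since $0\le\Hop u\le u/2$, we have
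\begin{equation}\label{eq:heat}
 G_r*u(s,\cdot)\ \le\ u(s+r,\cdot)\ \le\ \e^{r/2}\,G_r*u(s,\cdot),
 \qquad s\ge0,\ r>0.
\end{equation}

Our only other tool is the parabolic comparison principle
\cite[Chapter~3]{PW67}, in the following form. Let
$Q=\{(t,x):T_0<t\le T_1,\ a(t)<x<b(t)\}$, where $T_0\ge0$, the function $a$ is
affine, $b$ is affine or $+\infty$, and $(0,0)\notin\overline Q$. Its parabolic
boundary is $\overline Q\setminus Q$. Let $w$ be bounded and $C^1$ on
$\overline Q$, and piecewise $C^2$ in $x$.
\begin{itemize}
\item (Subsolutions.) If $w\le1$, if $\Hop w\le\xi F(w)$ wherever $w>0$, and if
$w\le u$ on the parabolic boundary, then $w\le u$ on $\overline Q$.
\item (Supersolutions.) If $\Hop w\ge\xi w$, and if $w\ge u$ on the parabolic
boundary, then $w\ge u$ on $\overline Q$.
\end{itemize}

\subsection{Overview of the remainder of the article}

Section~\ref{sec:lower} contains two lower bounds for $u$ that hold in general
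media. In Section~\ref{sec:medium} we define the medium, bound each front from
both sides, and conclude the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:ratio} is needed only for Theorem~\ref{thm:ratio}.

The picture behind the proof is as follows. Where $\xi=\frac12$, the front moves
at speed $1$, so it reaches a slow stretch $[X,X+L]$ at about time $X$.
Diffusion alone carries an amount $\e^{-L/2}$ across the stretch by time $X+L$,
and this has grown to order one by time $X+4L$. If the slow rate is small, the
middle of the stretch is then still almost empty.

Constants $c,C\in(0,\infty)$ may change from line to line. They never depend on
$n$ or on the time and space variables.

\section{Bounding the solution from below}\label{sec:lower}

\subsection{Results}

We follow the solution along the line $x=t$ by means of
\[
 \sigma(t):=\min_{x\in[t-1,t]}u(t,x),\qquad t\ge0.
\]
Note that $\sigma(0)=1$. Advancing along this line by a distance $r$ costs about
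$\e^{-r/2}$ at worst, and only a power of $r$ where the medium is fast.

\begin{proposition}\label{prop:step}
There is $c>0$, depending only on $K$, such that for all $s\ge0$ and $r>0$:
\begin{enumerate}[(a)]
\item $\sigma(s+r)\ge c\,(1+r)^{-1/2}\,\e^{-r/2}\,\sigma(s)$.
\item If $\xi=\frac12$ on $[s,s+r]$, then
$\sigma(s+r)\ge c\,(1+r)^{-5/2}\,\sigma(s)$.
\end{enumerate}
\end{proposition}

The second result bounds the time that a small value needs to reach a given
level.

\begin{lemma}\label{lem:growth}
Let $0<\lambda<\mu$ and $\theta\in(0,1)$. There are $R,C>0$, depending only on
$\lambda,\mu,\theta$ and $F$, with the following property. Suppose that
$\xi\ge\mu$ on $[a-R,a+R]$ and that $u(s,\cdot)\ge\eta$ on $[a-1,a]$, where
$a\in\R$, $s\ge0$ and $\eta\in(0,1]$. Then
\[
 u(t,a)\ge\theta\qquad\text{for all }t\ge s+\lambda^{-1}\log(1/\eta)+C.
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:step}}

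\begin{proof}[Proof of (a)]
Let $x\in[s+r-1,s+r]$. Then $J:=[x-s-r,\,x-s-r+1]$ is a unit interval containing
$0$, and \eqref{eq:heat} gives
\[
 u(s+r,x)\ge\sigma(s)\int_JG_r(r+z)\dd z
 =\sigma(s)\,\e^{-r/2}\int_J\e^{-z}G_r(z)\dd z
 \ge\sigma(s)\,\e^{-r/2-1}\int_0^{1/2}G_r(z)\dd z.
\]
The last integral is at least $c(1+r)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of (b)]
Put $b:=s+r$. By (a), we may assume that $r>3$, and it suffices to bound
$\sigma(b-1)$. We work on $Q:=\{s+2<t\le b-1,\ t-2<x<b\}$, where $\xi=\frac12$.
With $\tau:=t-s-1\ge1$ and $z:=x-t+2$, define
\[
 h(t,x):=\tau^{-5/2}\,z\,\e^{-z-z^2/(2\tau)}
 =-\sqrt{2\pi}\;\tau^{-1}\e^{-z}\,\partial_zG_\tau(z).
\]
As $\partial_zG_\tau$ solves the heat equation in $(\tau,z)$, we have
$\Hop h=(\frac12-\frac1\tau)h$. Moreover $0\le h\le1/\tau$ for $z\ge0$. We
subtract the mirror image of $h$ in $b$ and set
\[
 w(t,x):=\frac{\sigma(s)}{4K}\,\bigl(h(t,x)-h(t,2b-x)\bigr).
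\]
On $\overline Q$ the mirror term $h(t,2b-x)$ is non-negative, so
$w\le1/(K\tau)$. Hence, wherever $w>0$,
\[
 \Hop w=\Bigl(\frac12-\frac1\tau\Bigr)w\le\frac12(1-Kw)\,w\le\xi F(w).
\]
On the two sides $x=t-2$ and $x=b$ we have $w\le0$. At $t=s+2$ we have $\tau=1$
and $z=x-s\ge0$, so \eqref{eq:heat} gives
\[
 u(s+2,x)\ge\sigma(s)\,G_2(z+1)\ge\tfrac14\sigma(s)\,z\,\e^{-z-z^2/2}
 \ge w(s+2,x).
\]
The middle inequality follows from
$\sqrt{4\pi}\,\e^{1/4}z\e^{-z/2}\le4$. Thus $w\le u$ on $\overline Q$.

Finally, take $t=b-1$ and $x\in[b-2,b-1]$. Then $z\in[1,2]$, while the mirror
point $2b-x$ has its $z$-coordinate in $[4,5]$. Since $z\e^{-z}$ decreases on
$[1,\infty)$ and $1\le\tau\le r$,
\[
 u(b-1,x)\ge w(b-1,x)
 \ge\frac{\sigma(s)}{4K}\,r^{-5/2}\,\e^{-2}\,\bigl(2\e^{-2}-4\e^{-4}\bigr).
 \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:growth}}

\begin{proof}
By \eqref{eq:F} we can choose $\gamma\in(0,\mu-\lambda)$ and then
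$\theta_0\in(0,\theta)$ such that
\[
 \mu F(v)\ge2\gamma v\ \text{ on }[0,\theta],\qquad
 \mu F(v)\ge(\lambda+\gamma)v\ \text{ on }[0,\theta_0].
\]
Let $R:=\pi/\sqrt{8\gamma}$. By \eqref{eq:heat},
$u(s+1,\cdot)\ge\eta\,G_1(R+1)$ on $[a-R,a+R]$. Let $g$ be the continuous
function that starts from $g(s+1):=\eta\min\{\theta_0,G_1(R+1)\}$, grows
exponentially at rate $\lambda$ until it reaches $\theta_0$, then at rate
$\gamma$ until it reaches $\theta$, and is constant afterwards. In each of these
three phases,
\[
 w(t,x):=g(t)\cos\frac{\pi(x-a)}{2R},\qquad|x-a|\le R,
\]
satisfies $\Hop w=(g'/g+\gamma)w\le\mu F(w)\le\xi F(w)$ and vanishes at
$x=a\pm R$. Comparing phase by phase gives $u(t,a)\ge g(t)$ for $t\ge s+1$. The
function $g$ reaches $\theta$ by time $s+\lambda^{-1}\log(1/\eta)+C$.
\end{proof}

\section{Level sets in a medium with short slow stretches}\label{sec:medium}

Fix $\alpha,\kappa\in(0,1)$. For $n\ge3$ put
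\[
 x_n:=n!,\qquad L_n:=x_n^\alpha,\qquad y_n:=x_n+L_n,
\]
and let $S$ be the union of the disjoint intervals $[x_n-1,y_n+1]$. We take a
smooth Lipschitz function $\xi:\R\to[\kappa^2/2,1/2]$ with
\begin{equation}\label{eq:xi}
 \xi(x)=\begin{cases}
  \kappa^2/2,&x\in\bigcup_{n\ge3}[x_n,y_n],\\
  1/2,&x\notin S.
 \end{cases}
\end{equation}
For Theorem~\ref{thm:main} we choose
\begin{equation}\label{eq:choice}
 \kappa:=1/10,\qquad t_n:=x_n+4L_n.
\end{equation}
This choice enters only Lemmas~\ref{lem:ub-} and~\ref{lem:lb+}. From now on
$\varepsilon\in(0,1)$ is fixed, and constants may depend on $F,\alpha,\kappa$
and $\varepsilon$.

Let $\Lambda(t)$ be the length of $S\cap[0,t]$. Since
$L_{n-1}/L_n=n^{-\alpha}\to0$, we have
\begin{equation}\label{eq:Lambda}
 \Lambda(x_n)=o(L_n),\qquad\Lambda(y_n+1)\sim L_n,\qquad
 \Lambda(t)=O(t^\alpha).
\end{equation}

\begin{corollary}\label{cor:diag}
For all $t\ge0$,
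\[
 \log\bigl(1/\sigma(t)\bigr)\le\tfrac12\Lambda(t)+C\log^2(2+t).
\]
\end{corollary}

\begin{proof}
The boundary points of $S$ cut $[0,t]$ into at most $C\log(2+t)$ intervals.
Start from $\sigma(0)=1$, and apply Proposition~\ref{prop:step}(a) on the
intervals contained in $S$ and Proposition~\ref{prop:step}(b) on the others.
Each interval increases $\log(1/\sigma)$ by at most $C\log(2+t)$, plus half its
length if it lies in $S$.
\end{proof}

\subsection{Upper bound for $m^{\varepsilon,+}(t)$}

\begin{lemma}\label{lem:ub+}
We have $u(t,x)\le\e^{t-x}$. In particular,
$m^{\varepsilon,+}(t)\le t+\log(1/\varepsilon)$ for all $t>0$.
\end{lemma}

\begin{proof}
Use $u(0,x)\le\e^{-x}$ in the upper bound of \eqref{eq:heat}.
\end{proof}

As $u\le1$, it follows that
\begin{equation}\label{eq:edge}
 u(t,x)\le\min\{1,\e^{t-x_n}\}\le\e^{\vartheta(t-x_n)}
 \qquad\text{for }t\ge0,\ x\ge x_n,\ \vartheta\in[0,1].
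\end{equation}

\subsection{Upper bound for $m^{\varepsilon,-}(t_n)$}

\begin{lemma}\label{lem:ub-}
Under \eqref{eq:choice}, $m^{\varepsilon,-}(t_n)\le x_n+L_n/2$ for all large
$n$.
\end{lemma}

\begin{proof}
On $[0,t_n]\times[x_n,y_n]$, the function
\[
 w(t,x):=\e^{\kappa^2(t-x_n)}\bigl(\e^{-\kappa(x-x_n)}+\e^{-\kappa(y_n-x)}\bigr)
\]
satisfies $\Hop w=\frac{\kappa^2}2w=\xi w$. It dominates $u$ at $t=0$, where $u$
vanishes, and at both endpoints by \eqref{eq:edge} with $\vartheta=\kappa^2$.
Therefore
\[
 u(t_n,x_n+L_n/2)\le2\,\e^{(4\kappa^2-\kappa/2)L_n}=2\,\e^{-L_n/100}
 \longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Lower bound for $m^{\varepsilon,+}(t_n)$}

\begin{lemma}\label{lem:lb+}
Under \eqref{eq:choice}, $m^{\varepsilon,+}(t_n)\ge y_n$ for all large $n$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:growth} with $\mu=\frac12$, $\lambda=\frac14$ and
$\theta=\varepsilon$, and put $a:=y_n+1+R$. For large $n$ we have $\xi=\frac12$
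on $[a-R,a+R]$ and $\Lambda(a)=\Lambda(y_n+1)$. Corollary~\ref{cor:diag} and
\eqref{eq:Lambda} give $\log(1/\sigma(a))\le(\frac12+o(1))L_n$, and so
\[
 a+4\log\bigl(1/\sigma(a)\bigr)+C\le x_n+(3+o(1))L_n\le t_n.
\]
Lemma~\ref{lem:growth} with $s=a$ and $\eta=\sigma(a)$ now yields
$u(t_n,a)\ge\varepsilon$.
\end{proof}

\subsection{Lower bound for $m^{\varepsilon,-}(t)$}

\begin{lemma}\label{lem:lb-}
We have $m^{\varepsilon,-}(t)\ge t-Ct^\alpha$ for all large $t$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:growth} with $\mu=\kappa^2/2$, $\lambda=\mu/2$ and some
$\theta\in(\varepsilon,1)$, so that its assumption on $\xi$ holds for every $a$.
For $a<0$, take $s=0$ and $\eta=1$ to get $u(t,a)\ge\theta$ for all $t\ge C$.
For $0\le a\le t$, take $s=a$ and $\eta=\sigma(a)$. By Corollary~\ref{cor:diag}
and \eqref{eq:Lambda}, $\log(1/\eta)=O(t^\alpha)$ uniformly in such $a$. Hence,
for large $t$, we have $u(t,a)\ge\theta>\varepsilon$ for all $a\le t-Ct^\alpha$.
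\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take $\xi$ and $(t_n)$ from \eqref{eq:xi} and \eqref{eq:choice}. Neither depends
on $\varepsilon$. Lemmas~\ref{lem:ub+} and~\ref{lem:lb-} give
$I^\varepsilon(t)=O(t^\alpha)$. Lemmas~\ref{lem:ub-} and~\ref{lem:lb+} give
$I^\varepsilon(t_n)\ge L_n/2$ for large $n$. Since $t_n\sim x_n$, we have
$L_n\sim t_n^\alpha$, and \eqref{eq:main} follows.
\end{proof}

\section{Transfer to any ratio above two}\label{sec:ratio}

Let $\rho>2$, and take the medium \eqref{eq:xi} with $\kappa:=\rho^{-1/2}$. Put
$k:=\sqrt{1-\kappa^2}$. Then $k>\max\{\kappa,\frac12\}$ and
$2\kappa k<\kappa^2+k^2=1$. In place of \eqref{eq:choice}, we can therefore
choose $\beta\in(0,1)$ and $t_n$ such that
\begin{equation}\label{eq:beta}
 \kappa(2k+\beta)<1-\beta,\qquad t_n:=x_n+(2k+\beta)L_n.
\end{equation}
Only Lemmas~\ref{lem:ub-} and~\ref{lem:lb+} have to be replaced.

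\subsection{Upper bound for $m^{\varepsilon,-}(t_n)$}

\begin{lemma}\label{lem:ub-2}
Under \eqref{eq:beta}, $m^{\varepsilon,-}(t_n)\le y_n-\beta L_n$ for all large
$n$.
\end{lemma}

\begin{proof}
We use the two supersolutions of \cite[Section~2]{HN22}. On
$[0,t_n]\times[x_n,\infty)$ let
\[
 W(t,x):=2\,\e^{(t-x_n)/2-kL_n}\cosh\bigl(k\max\{y_n-x,0\}\bigr).
\]
Then $\Hop W=\frac{\kappa^2}2W$ for $x<y_n$ and $\Hop W=\frac12W$ for $x>y_n$,
so $\Hop W\ge\xi W$. Also $W(t,x_n)\ge\e^{(t-x_n)/2}\ge u(t,x_n)$ by
\eqref{eq:edge}, and $u(0,\cdot)=0$ on $[x_n,\infty)$. Hence
$u(t,y_n)\le2\,\e^{(t-x_n)/2-kL_n}$. By this bound and \eqref{eq:edge}, the
function
\[
 w(t,x):=\e^{\kappa^2(t-x_n)-\kappa(x-x_n)}+2\,\e^{(t-x_n)/2-kL_n-k(y_n-x)}
\]
dominates $u$ on the parabolic boundary of $(0,t_n]\times(x_n,y_n)$. It solves
$\Hop w=\frac{\kappa^2}2w$, so
\[
 u(t_n,y_n-\beta L_n)
 \le\e^{\kappa(\kappa(2k+\beta)-1+\beta)L_n}+2\,\e^{\beta(1/2-k)L_n}
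 \longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Lower bound for $m^{\varepsilon,+}(t_n)$}

\begin{lemma}\label{lem:lb+2}
Under \eqref{eq:beta}, $m^{\varepsilon,+}(t_n)\ge y_n$ for all large $n$.
\end{lemma}

\begin{proof}
We now cross the slow stretch at speed $k$. For $\gamma\in(0,\frac14)$ put
\[
 \nu:=\tfrac12(k^2-\kappa^2)+2\gamma>0,\qquad\lambda:=\tfrac12-\gamma,\qquad
 \ell:=\pi/\sqrt{8\gamma}>2.
\]
As $\gamma\to0$, the quantity $(1+\nu/\lambda)/k$ tends to
$(1+k^2-\kappa^2)/k=2k$. Fix $\gamma$ so that it is smaller than $2k+\beta$. Let
$\eta_n:=\sigma(x_n)\min\{\gamma/K,G_1(\ell+1)\}$. By Corollary~\ref{cor:diag}
and \eqref{eq:Lambda}, $\log(1/\eta_n)=o(L_n)$.

With $r:=t-x_n-1\ge0$ and $z:=x-x_n-kr\in[-\ell,\ell]$, define
\[
 w(t,x):=\eta_n\,\e^{-\nu r-k(z+\ell)}\cos\frac{\pi z}{2\ell}.
\]
Then $0\le w\le\eta_n\le\gamma/K$, and therefore
\[
 \Hop w=\Bigl(\frac{k^2}2+\gamma-\nu\Bigr)w
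 =\Bigl(\frac{\kappa^2}2-\gamma\Bigr)w
 \le\frac{\kappa^2}2(1-Kw)\,w\le\xi F(w).
\]
Moreover, $w$ vanishes at $z=\pm\ell$, and $w\le u$ at $r=0$ by
\eqref{eq:heat}. Hence $w\le u$.

Take $R$ from Lemma~\ref{lem:growth} with $\mu=\frac12$, the above $\lambda$ and
$\theta=\varepsilon$. Put $a:=y_n+1+R$ and $r_n:=(a-x_n)/k$. At time
$s:=x_n+1+r_n$ we have $u\ge w\ge c\,\eta_n\e^{-\nu r_n}$ on $[a-1,a]$. For
large $n$, Lemma~\ref{lem:growth} thus gives $u(t,a)\ge\varepsilon$ for all
\[
 t\ge x_n+\frac{1+\nu/\lambda}{k}\,L_n+o(L_n),
\]
and in particular for $t=t_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ratio}}

\begin{proof}
The medium satisfies $\sup\xi/\inf\xi=\kappa^{-2}=\rho$. Lemmas~\ref{lem:ub+}
and~\ref{lem:lb-} hold for every $\kappa$ and give
$I^\varepsilon(t)=O(t^\alpha)$. Lemmas~\ref{lem:ub-2} and~\ref{lem:lb+2} give
$I^\varepsilon(t_n)\ge\beta L_n\sim\beta t_n^\alpha$.
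\end{proof}

\begin{thebibliography}{HNRR13}

\bibitem[AW78]{AW78}
D.~G. Aronson and H.~F. Weinberger.
\newblock Multidimensional nonlinear diffusion arising in population genetics.
\newblock {\em Adv. Math.}, 30(1):33--76, 1978.

\bibitem[Bra83]{Bra83}
M.~Bramson.
\newblock Convergence of solutions of the Kolmogorov equation to travelling
waves.
\newblock {\em Mem. Amer. Math. Soc.}, 44(285), 1983.

\bibitem[\v{C}DS23]{CDS23}
J.~\v{C}ern\'y, A.~Drewitz, and L.~Schmitz.
\newblock (Un-)bounded transition fronts for the parabolic Anderson model and
the randomized F-KPP equation.
\newblock {\em Ann. Appl. Probab.}, 33(3):2342--2373, 2023.

\bibitem[DHH26]{DHH26}
A.~Drewitz, P.~Hanigk, and L.~Hartung.
\newblock Sublinear power-law growth of level set diameters in heterogeneous
F-KPP equations.
\newblock arXiv:2611.03332, 2026.

\bibitem[Fis37]{Fis37}
R.~A. Fisher.
\newblock The wave of advance of advantageous genes.
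\newblock {\em Annals of Eugenics}, 7:355--369, 1937.

\bibitem[GGN12]{GGN12}
J.~Garnier, T.~Giletti, and G.~Nadin.
\newblock Maximal and minimal spreading speeds for reaction diffusion equations
in nonperiodic slowly varying media.
\newblock {\em J. Dynam. Differential Equations}, 24:521--538, 2012.

\bibitem[HN22]{HN22}
F.~Hamel and G.~Nadin.
\newblock Diameters of the level sets for reaction-diffusion equations in
nonperiodic slowly varying media.
\newblock {\em Proc. Amer. Math. Soc.}, 150(8):3549--3564, 2022.

\bibitem[HNRR13]{HNRR13}
F.~Hamel, J.~Nolen, J.-M. Roquejoffre, and L.~Ryzhik.
\newblock A short proof of the logarithmic Bramson correction in Fisher-KPP
equations.
\newblock {\em Netw. Heterog. Media}, 8(1):275--289, 2013.

\bibitem[KPP37]{KPP37}
A.~Kolmogorov, I.~Petrovskii, and N.~Piskunov.
\newblock Study of a diffusion equation that is related to the growth of a
quality of matter and its application to a biological problem.
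\newblock {\em Moscow Univ. Math. Bull.}, 1:1--26, 1937.

\bibitem[LXZZ26]{LXZZ26}
X.~Liang, L.~Xu, Q.~Zhou, and T.~Zhou.
\newblock An upper bound for the mean speed of transition fronts and unbounded
front widths for Fisher--KPP equations in almost periodic media.
\newblock arXiv:2609.30760, 2026.

\bibitem[NRRZ12]{NRRZ12}
J.~Nolen, J.-M. Roquejoffre, L.~Ryzhik, and A.~Zlato\v{s}.
\newblock Existence and non-existence of Fisher-KPP transition fronts.
\newblock {\em Arch. Ration. Mech. Anal.}, 203(1):217--246, 2012.

\bibitem[PW67]{PW67}
M.~H. Protter and H.~F. Weinberger.
\newblock {\em Maximum Principles in Differential Equations}.
\newblock Prentice-Hall, Englewood Cliffs, NJ, 1967.

\bibitem[Zla12]{Zla12}
A.~Zlato\v{s}.
\newblock Transition fronts in inhomogeneous Fisher-KPP reaction-diffusion
equations.
\newblock {\em J. Math. Pures Appl. (9)}, 98(1):89--102, 2012.

\end{thebibliography}

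\end{document}
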